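\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wh}{\widehat}
\newcommand{\Sel}{S^{(\phi)}}
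\newcommand{\dSel}{S^{(\wh\phi)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{center}
\textbf{\Large Plane sections of cyclic cubic norm surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\noindent\textbf{Abstract.}\quad
We give short proofs of Kozuma's theorems on the elliptic curves $\X_H$ cut out
by planes on the norm surface of a cyclic cubic extension $K/F$.
Over $K$, a linear map puts $\X_H$ in Weierstrass form, and this map differs from
its conjugate by a point of order $3$.
That relation gives the Weierstrass form over $F$, in which we correct a sign,
and shows that the dual Selmer group consists of norms.
The bound by unit and class groups then comes from Hilbert's Theorem~90.
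We also show that, in the case where Kozuma identifies
$\Sha(\wh{\X_H}/\Q)[\wh\phi]$ with a group of ideal classes, both groups vanish.

\section{Introduction}

Let $K/F$ be a cyclic cubic extension of number fields, with group
$G=\langle\sigma\rangle$, norm $\N$ and a basis $\{1,\alpha_1,\alpha_2\}$.
We consider the surface and the plane in $\PP^3$ given by
\[
\X:\ \prod_{i=0}^{2}\bigl(x+y\alpha_1^{\sigma^i}+z\alpha_2^{\sigma^i}\bigr)=w^3,
\qquad H:\ a(x-w)+by+cz=0,
\]
where $a,b,c\in F$ are not all zero.
The curve $\X_H=\X\cap H$ passes through $\mathcal O=[1,0,0,1]$. Put
\[
\delta=\begin{vmatrix}1&\alpha_1&\alpha_2\\
1&\alpha_1^\sigma&\alpha_2^\sigma\\
1&\alpha_1^{\sigma^2}&\alpha_2^{\sigma^2}\end{vmatrix}\in F^*,\qquad
\gamma=\begin{vmatrix}1&\alpha_1&\alpha_2\\
1&\alpha_1^\sigma&\alpha_2^\sigma\\ a&b&c\end{vmatrix},\qquad
A=a\delta,\qquad B=\N\gamma .
\]
We shall reprove the three main theorems of R.~Kozuma \cite{Ko}.
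The first describes the curve.

\begin{theorem}\label{WE}
If $H$ is not tangent to $\X$, then
\[
E:\quad y^2+Axy+By=x^3
\]
is an elliptic curve, and some isomorphism $\vartheta:\X_H\to E$ defined over $F$
sends $\mathcal O$ to $O=[0,1,0]$.
\end{theorem}

In \cite[Theorem~1.1]{Ko} the coefficient of $y$ is printed as $-B$.
With that sign the statement is false, as Remark~\ref{sign} shows.
The other theorems are not affected.

Suppose that $H$ is not tangent to $\X$, and identify $\X_H$ with $E$.
The point $T=(0,0)$ has order $3$.
Let $\phi:E\to\wh E=E/\langle T\rangle$ be the quotient map and $\wh\phi$ its dual.
With $\nu_\p$ the normalized valuation at a finite prime $\p$ of $F$, put
\[
S=\{\p \mid 3\nu_\p(A)<\nu_\p(B)\ \text{ or }\ 3\nmid\nu_\p(B)\},\qquad
S'=\{\p\in S\mid \p\text{ splits in }K\}.
\]
For $L=F$ or $K$ and $\Sigma=S$ or $S'$, let $\OO_{L,\Sigma}$ be the ring of
$\Sigma$-integers of $L$ and $\Cl_{L,\Sigma}$ its class group.
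Dimensions are taken over $\mathbb F_3$. We use the following groups.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\ :\ }p{0.78\textwidth}}
$\mu_3(F)$ & the cube roots of unity in $F$.\\
$\gU$ & the classes in $\OO_{K,S'}^*K^{*3}/K^{*3}$ represented by some
 $\alpha^{\sigma-1}$ with $\alpha\in K^*$, $\N\alpha=1$.\\
$\gC$ & the classes in $\Cl_{K,S'}$ represented by some $\gA$ with
 $\gA^3=(\alpha)$, $\N\alpha=1$.\\
$K_{S'}$ & the $\beta\in K^*$ such that $\beta^{\sigma-1}\OO_{K,S'}$ is the cube
 of an ideal.\\
$\gE$ & the quotient $\bigl(\N(K_{S'})\cap\OO_{F,S'}^*\bigr)/\N(\OO_{K,S'}^*)$.
\end{tabular}
\end{center}

\noindent
Kozuma writes ${}_\N\gU_{K,S'}$ for $\gU$ and ${}_\N\Cl_{K,S'}[3]$ for $\gC$.

\begin{theorem}\label{main}
We have
\[
\dim\dSel(\wh E/F)\le\dim\bigl(\gU\oplus\mu_3(F)\bigr)+\dim\gC^G-\dim\gE .
\]
If $G$ acts trivially on $\Cl_{K,S'}$, then $\gC=0$ and
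\[
E(F)/\wh\phi\bigl(\wh E(F)\bigr)\hookrightarrow\dSel(\wh E/F)
\hookrightarrow\gU\oplus\mu_3(F).
\]
\end{theorem}

The bound is attained in a family attached to the polynomial
\[
g(x;t)=x^3+tx^2-(t+3)x+1,
\]
whose discriminant is $D^2$, where $D=t^2+3t+9$.

\begin{theorem}\label{overQ}
Let $F=\Q$, and let $K=\Q(\alpha)$ with $g(\alpha;t)=0$, $t\in\Z$ and
$D\notin\Q_3^{*3}$. Take the basis $\{1,\alpha,\alpha^2\}$ and the plane $z=0$.
Then $S'$ is empty, and
\begin{gather*}
\dim\Sel(E/\Q)=\dim\dSel(\wh E/\Q)=1+\dim\gC^G,\\
1\le\rank E(\Q)\le1+2\dim\gC^G .
\end{gather*}
If $G$ acts trivially on $\Cl_K$, then
\[
E(\Q)/\wh\phi\bigl(\wh E(\Q)\bigr)\simeq\gU\simeq\Z/3\Z,\qquad
\Sha(\wh E/\Q)[\wh\phi]\simeq\gC=0 .
\]
\end{theorem}

The vanishing of $\gC$ and the embedding of the whole Selmer group in
$\gU\oplus\mu_3(F)$ are not stated in \cite{Ko}.
(Our references are to the arXiv version. We have not seen the journal version
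or the sequel \cite{Ko3}.)

In \S\ref{sec2} we choose coordinates, and in \S\ref{sec3} we prove
Theorem~\ref{WE}; one linear map replaces the case-by-case birational
transformations of \cite[\S3]{Ko}.
Descent is treated in \S\ref{sec4}.
In \S\ref{sec5} we prove Theorems~\ref{main} and~\ref{overQ} together with their
more general forms \cite[Theorems~5.2 and~5.3]{Ko}, leaving two short lemmas to
\S\ref{sec6}.
Besides basic facts on elliptic curves and number fields, we use class field
theory and the three general facts on descent stated in \S\ref{sec4}.
We do not need the classification of local images in \cite{Ko2}, Cassels's formula
for the ratio of the Selmer groups, the second description of the descent map in
\cite[\S6]{Ko}, or the conductor computation in \cite[\S8]{Ko}.

\section{Coordinates for $\X$ and its plane sections}\label{sec2}

The curve $\X_H$ parametrizes elements with given trace and norm.
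Such curves are familiar over finite fields \cite{Mo} and occur over $\Q$ in
\cite{Ha}. H.~Shin \cite[\S2]{Sh} treats them as twists of the curve of triples
with given sum and product, on which the cyclic permutation acts freely.
We take the same point of view.

\begin{lemma}\label{coord}
We have $B\ne0$. There are independent linear forms $u_i$ $(i\in\Z/3\Z)$ in
$x,y,z$ over $K$, with $u_i^\sigma=u_{i+1}$, in terms of which
\[
\X:\ u_0u_1u_2=Bw^3,\qquad H:\ u_0+u_1+u_2=Aw .
\]
If $H$ is not tangent to $\X$, then $A^3\ne27B$.
\end{lemma}

\begin{proof}
Let $v_i=(1,\alpha_1,\alpha_2)^{\sigma^i}$. Cramer's rule gives
\begin{equation}\label{cramer}
\delta\cdot(a,b,c)=\gamma^\sigma v_0+\gamma^{\sigma^2}v_1+\gamma v_2 .
\end{equation}
Hence $\gamma\ne0$, and $u_0=\gamma^\sigma(x+y\alpha_1+z\alpha_2)$ and its
conjugates are the required forms.
If $A^3=27B$, then the point $u_0=u_1=u_2=A/3$, $w=1$ lies on $\X$.
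The tangent plane there is $(A^2/9)(u_0+u_1+u_2)=3Bw$, which is $H$.
\end{proof}

\section{Weierstrass form over $K$ and over $F$}\label{sec3}

From now on $H$ is not tangent to $\X$.
The discriminant $B^3(A^3-27B)$ of $E$ is then nonzero.
Since $w,u_0,u_1$ are coordinates on $H$, the map
\[
\psi=[X,Y,Z]=[-Bw,\ Bu_1,\ u_0]
\]
is a linear isomorphism $H\to\PP^2$ over $K$. On $H$ we have
\begin{equation}\label{linear}
YZ(Y+AX+BZ)-X^3=-B^2(u_0u_1u_2-Bw^3),
\end{equation}
so $\psi$ restricts to an isomorphism $\X_H\to E$.
Its conjugate is $\psi^\sigma=[-Bw,\ Bu_2,\ u_1]$.

\begin{proposition}\label{shift}
In the group law of $E$, we have $\psi^\sigma=\psi-T$.
\end{proposition}

\begin{proof}
The curve $\X_H$ has three points with $w=0$, at which $u_0$, $u_1$, $u_2$
vanish respectively.
Their images are $O,T,-T$ under $\psi$, and $-T,O,T$ under $\psi^\sigma$;
here $-T=(0,-B)$. So $\psi-\psi^\sigma$ equals $T$ at all three.
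At a point with $w\ne0$, the equality $\psi=\psi^\sigma$ would force
$u_0=u_1=u_2$, and hence $A^3=27B$.
Thus $\psi-\psi^\sigma:\X_H\to E$ omits the value $O$.
A morphism of irreducible projective curves which is not surjective is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WE}]
Put $Q=\psi(\mathcal O)\in E(K)$. As $\mathcal O$ is $F$-rational,
Proposition~\ref{shift} gives
\begin{equation}\label{Q}
Q^\sigma=Q-T .
\end{equation}
So the isomorphism $\vartheta=\psi-Q$ is fixed by $\sigma$, and it sends
$\mathcal O$ to $O$.
\end{proof}

\begin{remark}\label{sign}
Let $F=\Q$ and $K=\Q(\lambda)$, where $\lambda^3-3\lambda^2+1=0$, with the basis
$\{1,\lambda,\lambda^2\}$. Take
$(a,b,c)=(\Tr\lambda,\Tr\lambda^2,\Tr\lambda^3)=(3,9,24)$.
By \eqref{cramer}, $\gamma^\sigma=\delta\lambda$, so $A=3\delta$ and $B=-\delta^3$.
Since $A^3\ne27B$, the section $\X_H$ is smooth by \eqref{linear}, and $H$ is not
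tangent to $\X$. But the curve $y^2+Axy-By=x^3$ printed in \cite{Ko} has
discriminant $-B^3(A^3+27B)=0$.
\end{remark}

\section{Descent on $\X_H$ by the $3$-isogeny}\label{sec4}

From here on $x,y$ are the coordinate functions of $E$.
For a field $k\supset F$, the connecting maps and the Weil pairing give injections
\[
\kappa_k:E(k)/\wh\phi\bigl(\wh E(k)\bigr)\to k^*/k^{*3},\qquad
\kappa'_k:\wh E(k)/\phi\bigl(E(k)\bigr)\to\Hom\bigl(\Gal(\bar k/k),\Z/3\Z\bigr).
\]
The Selmer groups $\dSel(\wh E/F)$ and $\Sel(E/F)$ consist of the global classes
which lie, for every $\p$, in the image of $\kappa_{F_\p}$ and of
$\kappa'_{F_\p}$ respectively.
Infinite places impose no condition, as both targets vanish there.
The cokernel of $\kappa_F$ in $\dSel(\wh E/F)$ is $\Sha(\wh E/F)[\wh\phi]$.

Let $\gP$ be a prime of $K$ above $\p$. In $F_\p^*/F_\p^{*3}$, let $L_\p$ be the
image of $\kappa_{F_\p}$, let $U_\p$ be the image of the units, and let $N_\p$ be
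the image of the norms from $K_\gP$.
By local class field theory, $N_\p$ has index $[K_\gP:F_\p]$, and it contains
$U_\p$ if and only if $\p$ is unramified in $K$.
We recall three standard facts. For (D1) see \cite[Exercise~10.1]{Si},
\cite[\S1.2]{CP} and \cite[\S2.2]{WeZ}; for (D2) and (D3) see \cite{Ca} and
\cite[Chapter~I]{Mi}.

\begin{itemize}
\item[(D1)] For $P\ne O,T$, the class $\kappa_k(P)$ is that of $y(P)$.
In particular $\kappa_k(-T)$ is the class of $B$, and these values of $y$ generate
the image of $\kappa_k$.
\item[(D2)] If $\p\nmid3$ and $E$ has good reduction at $\p$, then $L_\p=U_\p$.
\item[(D3)] (Local Tate duality.) A character lies in the image of
$\kappa'_{F_\p}$ if and only if, viewed as a character of $F_\p^*$ by local
reciprocity, it vanishes on $L_\p$.
\end{itemize}

\noindent
Of these, only (D1) is needed for Theorem~\ref{main}.

\begin{lemma}\label{norm}
$L_\p\subset N_\p$ for every $\p$.
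\end{lemma}

\begin{proof}
By \eqref{Q}, there is an $f\in K(E)$ with divisor $(T)-(O)+(Q^\sigma)-(Q)$.
Scale it so that $fx/y$ takes the value $1$ at $O$.
Both $ff^\sigma f^{\sigma^2}$ and $y$ have divisor $3(T)-3(O)$, and $y^2/x^3$ takes
the value $1$ at $O$. Hence
\[
y=f\,f^\sigma f^{\sigma^2}.
\]
If $\p$ splits there is nothing to prove. Otherwise $\Gal(K_\gP/F_\p)=G$, so no
conjugate of $Q$ lies in $E(F_\p)$.
For $P\in E(F_\p)\setminus\{O,T\}$, the value $y(P)$ is therefore the norm of
$f(P)\in K_\gP^*$.
\end{proof}

\begin{lemma}\label{unit}
$L_\p\subset U_\p$ for $\p\notin S$.
\end{lemma}

\begin{proof}
Multiplying $x,y,A,B$ by $s^2,s^3,s,s^3$ for a suitable $s\in F_\p^*$, we may
assume that $B$ is a unit and $A$ is integral.
Let $y(y+Ax+B)=x^3$ with $x,y\in F_\p$ and $y\ne0$.
If $\nu_\p(x)<0$, then $2\nu_\p(y)=3\nu_\p(x)$.
Otherwise $y$ is integral. If it is not a unit, then $\nu_\p(x)>0$, so $y+Ax+B$ is
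a unit and $\nu_\p(y)=3\nu_\p(x)$. In every case $3\mid\nu_\p(y)$.
\end{proof}

Define two subgroups of $\N(K^*)/F^{*3}$ by
\begin{align*}
V_F&=\{\bar d\in\N(K^*)/F^{*3}\mid d\,\OO_{F,S}\text{ is the cube of an ideal}\},\\
V_K&=\{\bar d\in\N(K^*)/F^{*3}\mid d\,\OO_{K,S'}\text{ is the cube of an ideal}\}.
\end{align*}

\begin{proposition}\label{incl}
$\dSel(\wh E/F)\subset V_F\subset V_K$.
\end{proposition}

\begin{proof}
A Selmer class is everywhere a local norm by Lemma~\ref{norm}, hence a global norm
by Hasse's norm theorem for the cyclic extension $K/F$.
It then lies in $V_F$ by Lemma~\ref{unit}.
For the second inclusion, note that a prime $\p\in S\setminus S'$ does not split,
so that $\nu_\gP(\N\beta)=3\nu_\gP(\beta)$ for all $\beta\in K^*$.
\end{proof}

\section{Units, ideal classes and Selmer groups}\label{sec5}

The plan of bounding the Selmer group by a group of norms, and measuring that
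group by a four-term exact sequence, is Kozuma's \cite[\S5]{Ko}.
We obtain the sequence directly from the map used in Chevalley's ambiguous class
number formula; see F.~Lemmermeyer \cite{Le}.
For the special family, we read both Selmer groups from one linear map.
Over $\Q$, matrices of cubic residue symbols are used for such descents by
N.~Elkies and N.~Rogers \cite{ER} and by S.~Chan \cite{Ch}, and both groups are read
from one matrix in \cite{WeZ} and \cite[\S3]{WuZ}.

Put $\Phi=\bigl(\N(K^*)\cap\OO_{F,S}^*\bigr)/\OO_{F,S}^{*3}$.
Let $\gC_F\subset\Cl_{F,S}$ consist of the classes of ideals whose cube has a
generator in $\N(K^*)$. We prove the following two theorems.

\begin{theorem}\label{bound}
We have
\[
\dim\dSel(\wh E/F)\le\dim\Phi+\dim\gC_F
\le\dim\bigl(\gU\oplus\mu_3(F)\bigr)+\dim\gC^G-\dim\gE .
\]
\end{theorem}

\begin{theorem}\label{equality}
Suppose that $F$ has class number $1$ and that $3$ splits completely in $F$.
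Let $K=F(\alpha)$ with $g(\alpha;t)=0$, $t\in\OO_F$ and $D\notin F_\p^{*3}$ for
every $\p\mid3$. Take the basis $\{1,\alpha,\alpha^2\}$ and the plane $z=0$.
Then $S$ is the set of primes ramified in $K$, and both inequalities of
Theorem~\ref{bound} are equalities. Moreover, with $r=\rank\OO_F^*$,
\begin{gather*}
\dim\Sel(E/F)+r=\dim\dSel(\wh E/F)=\dim\Phi,\\
1\le\rank E(F)\le2\dim\Phi-r-1 .
\end{gather*}
\end{theorem}

In the next two statements, an ideal is a nonzero fractional ideal of $\OO_{K,S'}$.
We let $\N=1+\sigma+\sigma^2$ act on ideals as well as on elements, and use the
identity
\begin{equation}\label{ring}
(\sigma-1)^2=\N-3\sigma .
\end{equation}
The group of ideals is torsion-free, so cube roots of ideals are unique.
In particular, if $\gA^3=(\alpha)$ and $\N\alpha=1$, then $\gA^\N=(1)$.

\begin{lemma}\label{genus}
$\gC\subset\Cl_{K,S'}^{\,\sigma-1}$.
\end{lemma}

\begin{proof}
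If $\gA^\N=(1)$, then the exponents of $\gA$ sum to zero on each $G$-orbit of
primes. So $\gA$ is a product of powers of ideals $\gP^{\sigma-1}$.
\end{proof}

\begin{proposition}\label{exact}
There is an exact sequence of finite $\mathbb F_3$-vector spaces
\[
0\longrightarrow\gU\oplus\mu_3(F)\longrightarrow V_K
\stackrel{\cl}{\longrightarrow}\gC^G
\stackrel{e}{\longrightarrow}\gE\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
\textbf{[The maps]}
Let $d=\N\eta$ represent an element of $V_K$. Write $(d)=\gA^3$ and put
$\cl(d)=[\gA]$. The ideal $\gA$ is fixed by $G$, and $(\eta^{-1}\gA)^3$ is
generated by $d\eta^{-3}$, which has norm $1$. So $\cl(d)\in\gC^G$.

Given a class in $\gC^G$, choose a representative $\gA$ with $\gA^\N=(1)$.
Write $\gA^{\sigma-1}=(\beta)$ and put $e([\gA])=\N\beta$.
This is an $S'$-unit, and modulo $\N(\OO_{K,S'}^*)$ it does not depend on the
choices. By \eqref{ring}, $(\beta^{\sigma-1})=\gA^{-3\sigma}$, so
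$\beta\in K_{S'}$. Thus $e$ is a homomorphism to $\gE$.

\textbf{[Kernel of $\cl$]}
It consists of the classes of those norms which lie in $\OO_{K,S'}^*K^{*3}$.
By \eqref{ring}, $\N\eta\equiv(\eta^{\sigma-1})^{\sigma-1}$ modulo $K^{*3}$, and by
Hilbert's Theorem~90 the $\eta^{\sigma-1}$ are exactly the elements of norm $1$.
So the natural map $\Ker(\cl)\to K^*/K^{*3}$ has image $\gU$.
Its kernel is $(\N(K^*)\cap K^{*3})/F^{*3}$.
If $\zeta_3\notin F$, this is trivial, because the Galois extension $K/F$ is then
not a pure cubic extension. If $\zeta_3\in F$, then $K=F(\sqrt[3]m)$, and by Kummer
theory the kernel has order $3$, with generator $m=\N(\sqrt[3]m)$.
Hence $\Ker(\cl)\simeq\gU\oplus\mu_3(F)$ as a vector space.

\textbf{[Kernel of $e$]}
We have $e\circ\cl=1$, since $\cl(d)$ contains an ideal fixed by $G$.
Conversely, let $e([\gA])=1$ with $\gA,\beta$ as in the definition of $e$.
After changing $\beta$ by a unit we have $\N\beta=1$, so $\beta=\eta^{1-\sigma}$
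for some $\eta\in K^*$. Then $\eta\gA$ is fixed by $G$, and
$(\eta\gA)^3=(\eta\gA)^\N=(\N\eta)$. Thus $[\gA]=\cl(\N\eta)$.

\textbf{[Surjectivity of $e$]}
Let $\beta\in K_{S'}$ with $\N\beta\in\OO_{F,S'}^*$, and write
$(\beta^{\sigma-1})=\gA^3$. Then $[\gA]\in\gC$, and \eqref{ring} gives
$\gA^{\sigma-1}=(\beta^{-\sigma})$. So $[\gA]\in\gC^G$ and
$e([\gA]^{-1})=\N\beta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bound}]
Sending $d$ to the class of the cube root of $d\,\OO_{F,S}$ maps $V_F$ onto $\gC_F$
with kernel $\Phi$. So the middle term in Theorem~\ref{bound} is $\dim V_F$.
The last term is $\dim V_K$ by Proposition~\ref{exact}, and the inequalities
follow from Proposition~\ref{incl}.
If $G$ acts trivially on $\Cl_{K,S'}$, then $\gC=0$ by Lemma~\ref{genus}, and so
$\dSel(\wh E/F)\subset V_K\simeq\gU\oplus\mu_3(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
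By Lemma~\ref{local} below, $S$ is the set of ramified primes, $L_\p=N_\p$ for
$\p\in S$, and $L_\p=U_\p$ for $\p\notin S$. In particular $S'=\emptyset$.
An element of $V_K$ is a norm, and its valuation at each unramified prime is
divisible by $3$. It therefore satisfies every local condition.
Hence $\dSel(\wh E/F)=V_F=V_K$, and this group is $\Phi$ because $\Cl_{F,S}=0$.

Consider the natural map
\[
\rho:\ \OO_{F,S}^*/\OO_{F,S}^{*3}\longrightarrow
\bigoplus_{\p\in S}F_\p^*/\N(K_\gP^*) .
\]
Its source has dimension $\sharp S+r$, as $\zeta_3\notin F$, and its target has
dimension $\sharp S$. Since $\Cl_{F,S}=0$, the local conditions say that
$\dSel(\wh E/F)=\Ker\rho$. For the same reason, the id\`ele class group of $F$ is
\[
\Bigl(\prod_{v\mid\infty}F_v^*\times\prod_{\p\in S}F_\p^*\times
\prod_{\p\notin S}\OO_{F_\p}^*\Bigr)\Big/\OO_{F,S}^* .
\]
By global class field theory and (D3), $\Sel(E/F)$ consists of the continuous
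$\Z/3\Z$-valued characters of this group which vanish on $\N(K_\gP^*)$ for
$\p\in S$ and on $\OO_{F_\p}^*$ for $\p\notin S$.
So $\Sel(E/F)$ is dual to $\Coker\rho$, and its dimension is $\dim\Ker\rho-r$.

As $\zeta_3\notin F$, the Weil pairing shows that $E(F)[3]=\langle T\rangle$ and
that $\wh\phi$ is injective on $\wh E(F)$. From $\wh\phi\circ\phi=3$ we get
\[
\rank E(F)+1=\dim\frac{E(F)}{3E(F)}
=\dim\frac{E(F)}{\wh\phi(\wh E(F))}+\dim\frac{\wh E(F)}{\phi(E(F))} .
\]
This gives the upper bound for the rank. For the lower bound we show that both
quotients on the right are nonzero. The class $\kappa_F(-T)$ is that of $B=\pm D$,
which is not a cube. By \eqref{Q}, the point $\phi(Q)$ is $F$-rational, while its
preimages $Q$ and $Q\pm T$ are not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{overQ}]
Apply Theorem~\ref{equality} with $F=\Q$. Here $r=0$, $S'=\emptyset$ and
$\mu_3(\Q)=1$. Also $\gE=0$ because $-1=\N(-1)$, and $\gU\simeq\Z/3\Z$ by
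Lemma~\ref{units} below. This gives the dimensions and the bounds for the rank.
If $G$ acts trivially on $\Cl_K$, then $\gC=0$ by Lemma~\ref{genus}.
So $\dSel(\wh E/\Q)\simeq\gU$ has order $3$ and is generated by $\kappa_\Q(-T)$.
Thus $\kappa_\Q$ is an isomorphism onto it, and $\Sha(\wh E/\Q)[\wh\phi]=0$.
\end{proof}

\section{Local images and a lemma on units}\label{sec6}

Neither of the following lemmas depends on the results of \S\ref{sec5}.

\begin{lemma}\label{local}
Under the hypotheses of Theorem~\ref{equality}, with $(a,b,c)=(0,0,1)$, we have
$A=0$ and $B=\pm D$.
If $\p\in S$, then $\p$ ramifies in $K$ and $L_\p=N_\p$.
If $\p\notin S$, then $\p$ is unramified in $K$ and $L_\p=U_\p$.
\end{lemma}

\begin{proof}
Here $A=0$ and $\gamma=\alpha^\sigma-\alpha$. So $B^2$ is the discriminant of $g$,
whence $B=\pm D$ and $S=\{\p\mid 3\nmid\nu_\p(D)\}$.
By (D1), the class of $D$ lies in every $L_\p$.
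From $\Tr\gamma=0$ and $\Tr\gamma^2=2\bigl(t^2+3(t+3)\bigr)=2D$ we obtain
\[
\gamma^3=D\gamma+B=D(\gamma\pm1).
\]

Let $\p\in S$. Since $\gamma$ and $D$ are integral, $\gP$ divides $D$ and hence
$\gamma$. So $3\nu_\gP(\gamma)=\nu_\gP(D)$, which forces $\p$ to ramify.
The group $F_\p^*/F_\p^{*3}$ has order at most $9$, because $\p\nmid3$ or
$F_\p=\Q_3$. Hence $\sharp N_\p\le3$.
As $D$ is a nontrivial element of $L_\p\subset N_\p$, we get $L_\p=N_\p$.

Let $\p\notin S$. If $\p\nmid3$, scale $B$ to a unit as in Lemma~\ref{unit}.
The discriminant $-27B^4$ is then a unit, and $L_\p=U_\p$ by (D2).
If $\p\mid3$, then $\sharp U_\p=3$, and by hypothesis $D$ is a nontrivial element
of $L_\p\subset U_\p$. So again $L_\p=U_\p$.
In both cases Lemma~\ref{norm} gives $U_\p\subset N_\p$, so $\p$ is unramified.
\end{proof}

\begin{lemma}\label{units}
If $F=\Q$ and $S'=\emptyset$, then $\gU\simeq\Z/3\Z$.
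\end{lemma}

\begin{proof}
The field $K$ is totally real, so $\OO_K^*=\{\pm1\}\times M$, where $M\simeq\Z^2$
is the group of units of norm $1$.
Thus $M$ is free of rank one over the principal ideal domain
$\Z[G]/(\N)\simeq\Z[\zeta_3]$, in which $(3)=(\sigma-1)^2$.
It follows that $(M/M^3)^G=M^{\sigma-1}/M^3$, a group of order $3$.
By definition, $M^{\sigma-1}/M^3\subset\gU\subset M/M^3$.
Finally $G$ fixes $\gU$, because $\alpha^{(\sigma-1)^2}=\alpha^{-3\sigma}$ whenever
$\N\alpha=1$.
\end{proof}

\end{document}
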